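\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cum}{\operatorname{cum}}

\title{A Koml\'os--Major--Tusn\'ady type theorem\\ for weighted $U$-processes of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use Stein's method to couple a vector of weighted, degenerate $U$-processes, of any fixed order and with arbitrary weights, with the Wiener chaos process that has the same kernels. If the process is normalized and no observation has influence greater than $\tau$, the uniform distance between the two paths is $O(\tau^{1/2-\varepsilon})$ in $L^p$, provided that the kernels have enough moments. The exponent $1/2$ is optimal. The weights need not be sparse and the limit need not be Gaussian. The result follows from a coupling theorem for vector-valued $U$-statistics whose error is almost independent of the dimension. As applications, we obtain the rate $n^{-1/2+\varepsilon}$ in the non-central functional limit theorem for degenerate $U$-processes, and the rate $n^{-1+\varepsilon}$ for subgraph statistics of Erd\H{o}s--R\'enyi random graphs.
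\end{abstract}

\section{Introduction}

Stein's method \cite{Stein} was carried over to random processes by Barbour \cite{Barbour90}, who bounded the error in Donsker's theorem for smooth functionals of the path. D\"obler and Kasprzak \cite{DK} combined his approach with exchangeable pairs and applied it to vectors of weighted, degenerate $U$-processes and to subgraph counts. Their bounds concern smooth functionals and Gaussian limits.

For random walks much more is known. When the steps have an exponential moment, Koml\'os, Major and Tusn\'ady \cite{KMT} construct the rescaled walk and a Brownian motion on one probability space, at a uniform distance of order $n^{-1/2}\log n$. In this paper we show that the exponent $1/2$ persists for weighted $U$-processes of every order, whatever the weights and whatever the limit.

\subsection{Motivation}

Let $X_1,\dots,X_n$ be i.i.d.\ and let $\psi$ be a degenerate kernel of order $d$. Consider
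\begin{equation}\label{eq:intro}
\bY(t)=\sum_{J\subset[\lfloor nt\rfloor],\ |J|=d}a_J\,\psi(X_J),\qquad
\sum_J a_J^2=1,\qquad \rho^2:=\max_i\sum_{J\ni i}a_J^2 .
\end{equation}
This class contains homogeneous sum processes and classical and incomplete $U$-processes. The limit is Gaussian for some weights and is a multiple Wiener integral for others \cite{DDP,MT,OR,Major}.

The quantity $\rho$ measures the largest effect of a single observation, and equals $\sqrt{d/n}$ for constant weights. By analogy with random walks, one hopes that $\bY$ can be coupled with a process built from Gaussian inputs, at a uniform distance of about $\rho$. Such a coupling controls all Lipschitz functionals at once, including the suprema used in change-point tests.

The bounds of \cite[Section 5]{DK} do not give this. They require a Lipschitz second derivative of the functional, and they contain the sum of $|a_Ja_{J'}a_{J''}|$ over overlapping triples. For $d=2$ and $|a_J|\asymp1/n$, that sum is of order $n$.

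\subsection{Contribution of the paper}

Our results are as follows.
\begin{enumerate}
\item \emph{An abstract approximation theorem} (Theorem \ref{thm:abstract}). A degenerate $U$-statistic with values in $\R^m$ can be coupled with its Wiener chaos counterpart so that the error in each of $N$ prescribed directions is of order $\sqrt\tau\,(N\sigma^2/\tau)^\varepsilon$. Here $\tau$ is the maximal influence and $\sigma^2$ is the total size of the kernels, both measured in the Euclidean norm. The constant does not depend on $m$, and no non-degeneracy is assumed.

\item \emph{A strong approximation for weighted $U$-processes} (Theorem \ref{thm:process}). For the process \eqref{eq:intro} and its Wiener chaos counterpart $\bY^G$, it gives a coupling with
\[
\Big(\E\sup_{t\le1}|\bY(t)-\bY^G(t)|^p\Big)^{1/p}\le C\rho^{1-\varepsilon}.
\]
The exponent $1$ cannot be increased for any $d$ (Proposition \ref{prop:lower}).

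\item \emph{Rates in concrete limit theorems.} For H\"older weights, the distance from the continuous, non-Gaussian limit is $O(n^{-1/2+\varepsilon})$ (Theorem \ref{thm:cont}). For subgraph statistics, the distance from the pre-limiting process is $O(n^{-1+\varepsilon})$ (Corollary \ref{cor:graph}).
\end{enumerate}

These results have two costs. We lose an arbitrarily small power where \cite{KMT} loses a logarithm, and we need a number of moments of order $p/\varepsilon$ where \cite{DK} needs three. Note also that $\bY^G$ is in general not Gaussian. Whether it is close to a Gaussian process is a separate question about Wiener chaos.

\subsection{Functional Stein's method and invariance principles}

Barbour, Ross and Zheng \cite{BRZ} convert bounds for smooth functionals into bounds for Lipschitz functionals, at the price of a smaller exponent. Wasserstein bounds in Donsker's theorem are obtained by Stein's method in \cite{CD}, and for weakly dependent summands in \cite{CKD}. Chatterjee \cite{Chatterjee} uses the method to recover the theorem of \cite{KMT} for the simple random walk. These papers all have Gaussian targets. So do the functional de Jong theorem of \cite{DKP}, which is qualitative, and the strong approximation in \cite{LCH} for high-dimensional $U$-statistics of order two. Rates for processes of quadratic forms are studied in \cite{Mikosch}.

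The comparison of a polynomial with its Gaussian counterpart goes back to Rotar' \cite{Rotar}, and was developed in \cite{MOO,NPR}. For real-valued $U$-statistics of order $d$ with three moments, Huang, Austern and Orbanz \cite{HAO} obtain the Kolmogorov rate $n^{-1/(6d+2)}$ and show that it is nearly optimal under that assumption. These results use Lindeberg's method and concern a single statistic or a fixed number of them. A whole path has about $\rho^{-2}$ relevant coordinates. We are not aware of an earlier bound in the uniform norm with an exponent near the optimal one, for $d\ge2$ and general weights.

\subsection{The method}

We interpolate between the given inputs and Gaussian ones, and differentiate $\E\varphi$ along the interpolation. The leading term contains three derivatives of $\varphi$. To obtain a coupling we must rewrite it as $\E\langle V,\nabla\varphi\rangle$ with a small velocity $V$, as in \cite{LNP,Bonis}. Two derivatives therefore have to be removed. One is removed by an ordinary Gaussian integration by parts. Removing the other requires dividing by the Malliavin matrix, which is large and may be singular.

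We divide one spectral scale at a time, using resolvents. The main new point is Lemma \ref{lem:resolvent}. If the statistic is enlarged by its own derivatives, with slightly inflated weights, then the resolvent of its Malliavin matrix is almost a polynomial of bounded degree, in any dimension and at every relevant scale. All the regularity we need then follows from hypercontractivity.

The idea of controlling the singularities of a Gaussian polynomial through its derivatives and through polynomials of lower degree appears in the work of Kane \cite{Kane}. The proof of the lemma resembles the classical estimate for inverses of band matrices \cite{DMS}.

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes the notation. Section \ref{sec:setup} defines the target and proves the integration by parts formula. Section \ref{sec:abstract} contains the abstract theorem. It is applied to $U$-processes in Section \ref{sec:weighted} and to random graphs in Section \ref{sec:graphs}. Two standard lemmas are proved in Section \ref{sec:appendix}.

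\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$. The symbol $|\cdot|$ denotes a Hilbert norm, which for tensors and operators is the Hilbert--Schmidt norm, and $|\cdot|_\op$ denotes the operator norm. We put $\|F\|_p=(\E|F|^p)^{1/p}$ and $\|\nabla^k\varphi\|_\infty=\sup_y|\nabla^k\varphi(y)|_\op$. Constants $C$ may change from line to line. They never depend on $n$, on a dimension, on the laws of the inputs, or on the parameter $L$ used below.

For a finite set $\cD\subset\R^m$, let $|y|_\cD=\max_{e\in\cD}|\langle e,y\rangle|$. For a path $w:[0,1]\to\R^m$, let $|w|_\infty=\sup_t\max_b|w^{(b)}(t)|$. The corresponding Wasserstein distances are
\[
\cW_p^\cD(F,F')=\inf\big\||F-F'|_\cD\big\|_p,\qquad
\cW_p^\infty(F,F')=\inf\big\||F-F'|_\infty\big\|_p,
\]
where the infima run over all couplings.

We only need Malliavin calculus in finite dimension. Let $\cU$ be a finite set with weights $\nu(u)>0$, let $H=L^2(\nu)$, and let $(z_u)_{u\in\cU}$ be independent standard normal variables. Define
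\[
\zeta_u=\frac{z_u}{\sqrt{\nu(u)}},\qquad
D_u=\frac1{\sqrt{\nu(u)}}\frac{\partial}{\partial z_u},\qquad
\delta(T)=\sum_u\nu(u)\big(\zeta_uT(u)-D_uT(u)\big).
\]
Then $\E\langle T,DF\rangle_H=\E[\delta(T)F]$. A \emph{polynomial} means a polynomial in $z$ with coefficients in a finite-dimensional Hilbert space. For polynomials $F$ and $T$ of degree at most $q$,
\begin{equation}\label{eq:hyper}
\|F\|_p+\|DF\|_2\le C_{p,q}\|F\|_2,\qquad \|\delta(T)\|_2\le C_q\|T\|_2 ;
\end{equation}
see \cite[Chapter 2]{NP}. By H\"older's inequality, the $L^p$ norm of a product of boundedly many such polynomials is at most a constant times the product of their $L^2$ norms.

If $F'$ belongs to the $r$th Wiener chaos, then $D^rF'$ is constant and, for every polynomial $F$,
\begin{equation}\label{eq:product}
F'\otimes F=\sum_{k=0}^r\frac1{k!\,(r-k)!}\,\delta^{r-k}\big(\langle D^rF',D^kF\rangle_{H^{\otimes k}}\big).
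\end{equation}
This follows by writing $F'=\delta^r(D^rF')/r!$ and iterating $F\delta(T)=\delta(FT)+\langle DF,T\rangle_H$.

\section{Setting up Stein's method for the pre-limiting approximation}\label{sec:setup}

\subsection{Target measure}\label{sec:target}

Let $X_1,\dots,X_n$ be independent random elements of a measurable space $E$, with laws $\mu_1,\dots,\mu_n$. For $J\subset[n]$ with $1\le|J|\le d$, let $\psi_J:E^J\to\R^m$ be a kernel, possibly zero, which is \emph{degenerate}:
\[
\int\psi_J(x_J)\,\mu_i(dx_i)=0\qquad\text{for every }i\in J.
\]
Let $W_1,\dots,W_n$ be independent isonormal Gaussian processes over the spaces $L^2(\mu_i)$, independent of $X$. We write $\psi\mapsto\psi(W_J)$ for the linear isometry that sends $\bigotimes_{i\in J}f_i$ to $\prod_{i\in J}W_i(f_i)$. The statistic and its Wiener chaos counterpart are
\[
U=\sum_J\psi_J(X_J),\qquad U^G=\sum_J\psi_J(W_J).
\]
For a homogeneous sum, passing from $U$ to $U^G$ replaces the inputs by independent standard normal variables. Given $\kappa\ge2$, we set
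\begin{equation}\label{eq:tau}
\tau_i=\sum_{J\ni i}\|\psi_J(X_J)\|_\kappa^2,\qquad
\tau=\max_i\tau_i,\qquad
\sigma^2=\sum_J\|\psi_J(X_J)\|_\kappa^2 ,
\end{equation}
and we always assume $0<\sigma<\infty$. Note that $\tau\le\sigma^2$ and $\sum_i\tau_i\le d\sigma^2$.

For $\theta\in[0,1]$, define
\[
U_\theta=\sum_J\sum_{S\subset J}(1-\theta)^{|J\setminus S|/2}\,\theta^{|S|/2}\,\psi_J(X_{J\setminus S},W_S),
\]
so that $U_0=U$ and $U_1=U^G$. The terms with $J\ni i$ add up to
\[
\sqrt{1-\theta}\,g_i(X_i)+\sqrt\theta\,W_i(g_i).
\]
Here $g_i:E\to\R^m$ is a random function that depends on $\theta$, is independent of $(X_i,W_i)$, and satisfies $\int g_i\,d\mu_i=0$.

\begin{lemma}\label{lem:moments}
With $C=C(d,\kappa)$,
\[
\|U_\theta\|_\kappa\le C\sigma,\qquad
\|U_\theta-U\|_\kappa\le C\sqrt\theta\,\sigma,\qquad
\int\E|g_i(x)|^\kappa\,\mu_i(dx)\le C\tau_i^{\kappa/2}.
\]
\end{lemma}

\subsection{Stein identity}

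Let $\cum_k(g_i)$ be the $k$th cumulant tensor of $g_i(x)$ when $x$ has law $\mu_i$ and the function $g_i$ is held fixed. The next lemma is a vector form of Barbour's expansion \cite{Barbour86}.

\begin{lemma}\label{lem:cumulant}
Let $E$ be finite, let $M\ge3$, and let $\varphi:\R^m\to\R$ be smooth with bounded derivatives. For $0<\theta<1$,
\[
\frac{d}{d\theta}\E\varphi(U_\theta)
=-\sum_{k=3}^M\frac{(1-\theta)^{(k-2)/2}}{2(k-1)!}\sum_i\E\big\langle\cum_k(g_i),\nabla^k\varphi(U_\theta)\big\rangle+\mathcal{R},
\]
where $|\mathcal{R}|\le C_M\|\nabla^{M+1}\varphi\|_\infty\sum_i\int\E|g_i|^{M+1}d\mu_i$.
\end{lemma}

Both lemmas are proved in Section \ref{sec:appendix}.

\subsection{The resolvent of the Malliavin matrix}

In the rest of this section we work in the Gaussian space of Section \ref{sec:notation}. Let $L\ge2$, and let $Q$ be an $\R^m$-valued polynomial of degree at most $d$ with $\|Q\|_2\le L^3$. Let $Q_j$ be its component in the $j$th chaos. Fix $\alpha\in(0,1]$ and put $\eta=L^{-\alpha}$. We enlarge $Q$ to
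\[
P=\big(\eta^{-l}D^lQ_j\big)_{1\le j\le d,\ 0\le l<j},\qquad\text{with values in }\ \cK=\bigoplus_{j,l}\R^m\otimes H^{\otimes l}.
\]
Then $Q-\E Q=\Lambda P$, where $\Lambda:\cK\to\R^m$ adds up the components with $l=0$ and $|\Lambda|_\op=\sqrt d$.

We regard $B=DP$ as a random operator from $H$ to $\cK$:
\[
BF=\sum_u\nu(u)F(u)D_uP,\qquad (B^\top y)(u)=\langle D_uP,y\rangle .
\]
By \eqref{eq:hyper}, $\|B\|_2\le CL^{d+3}$. Put $K=B^\top B$.

\begin{lemma}\label{lem:resolvent}
For all $q,p,A\ge1$ there are $q'$ and $C$, depending only on $d,\alpha,q,p,A$, with the following property. If $s\ge L^{-A}$ and $F$ is an $H$-valued polynomial of degree at most $q$, then there is a polynomial $\widetilde F$ of degree at most $q'$ such that
\[
\big\|(K+s)^{-1}F-\widetilde F\big\|_p\le CL^{-A}\|F\|_2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We compare $B$ with an operator that respects the chaos decomposition. For $0\le k<j\le d$, let
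\[
T_{j,k}F=\langle D^jQ_j,D^kF\rangle_{H^{\otimes(k+1)}}\in\R^m\otimes H^{\otimes(j-k-1)} .
\]
The contraction is over the $k$ derivative indices and the $H$-index of $F$.

Fix $(j,l)$ and put $r=j-l-1$. The $(j,l)$ component of $B$ is $\eta^{-l}D^{l+1}Q_j$, which lies in the $r$th chaos. By \eqref{eq:product},
\begin{equation}\label{eq:BF}
(BF)_{j,l}=\eta^{-l}\sum_{k=0}^r\frac1{k!\,(r-k)!}\,\delta^{r-k}(T_{j,k}F).
\end{equation}
Define $B_0$ by keeping only the term $k=r$, that is, $(B_0F)_{j,l}=\eta^{-l}T_{j,r}F/r!$.

For $k<r$, the quantity $T_{j,k}F$ is itself a multiple of another component of $B_0F$:
\[
T_{j,k}F=k!\,\eta^{\,l+r-k}\,(B_0F)_{j,\,l+r-k}.
\]
By \eqref{eq:hyper}, the $k$th term of \eqref{eq:BF} thus has $L^2$ norm at most $C\eta^{r-k}\|B_0F\|_2$. Hence, for $F$ of bounded degree,
\begin{equation}\label{eq:relative}
\|(B-B_0)F\|_2\le C\eta\,\|B_0F\|_2,\qquad \|B_0F\|_2\le CL^{d+3}\|F\|_2 ,
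\end{equation}
with $C$ depending only on $d$ and on the degree.

\textbf{Step 2.} The $(j,l)$ component of $B_0$ lowers the chaos order by exactly $j-l-1$. So the form $\E\langle B_0F,B_0F'\rangle$ defines a nonnegative operator $K_0$ that maps each chaos to itself. By \eqref{eq:relative}, for $F$ and $F'$ of bounded degree,
\[
\big|\E\langle(K-K_0)F,F'\rangle\big|
=\big|\E\langle BF,BF'\rangle-\E\langle B_0F,B_0F'\rangle\big|
\le C\eta\,\|B_0F\|_2\|B_0F'\|_2 .
\]
Let $S=(K_0+s)^{1/2}$ and $\mathcal E=S^{-1}(K-K_0)S^{-1}$. The operator $\mathcal E$ raises degrees by at most $2d$. Since $\|B_0S^{-1}F\|_2\le\|F\|_2$, testing against $\mathcal EF$ gives $\|\mathcal EF\|_2\le C\eta\|F\|_2$ for $F$ of bounded degree.

\textbf{Step 3.} We have $K+s=S(I+\mathcal E)S$ on polynomials. For an integer $M$, set
\[
\widetilde F=S^{-1}\sum_{k<M}(-\mathcal E)^kS^{-1}F,\qquad
F_*=F-(K+s)\widetilde F=S(-\mathcal E)^MS^{-1}F .
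\]
Both are polynomials of degree at most $q+2dM$, and
\[
\|F_*\|_p\le C\|F_*\|_2\le C\eta^ML^{d+3+A}\|F\|_2 .
\]
Pointwise, $|(K+s)^{-1}F-\widetilde F|=|(K+s)^{-1}F_*|\le L^A|F_*|$. It suffices to take $\alpha M\ge d+3+3A$.
\end{proof}

\subsection{Removing two derivatives}

Suppose now that $\cU$ is partitioned into \emph{blocks}, and that $D_uD_vQ=0$ whenever $u$ and $v$ lie in the same block, including $u=v$.

\begin{proposition}\label{prop:ibp}
Let $m\le L$ and $L^{-1}\le\beta\le L$. Let $\omega$ be a nonnegative measure on $\cU\times\cU$ whose two marginals are at most $\nu$, and let $c(u,v)$ be real polynomials of degree at most $q$. Assume that, whenever $\omega(u,v)>0$,
\begin{enumerate}
\item[(i)] $u$ and $v$ lie in the same block, and $c(u,v)$ does not depend on the variables of that block;
\item[(ii)] $\|c(u,v)\|_2\le1$ and $\|D_uQ\|_2\le\beta$.
\end{enumerate}
Then, for all $p,A\ge1$ and $\gamma\in(0,1]$, there is a random vector $V$ in $\R^m$ such that
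\begin{equation}\label{eq:Vbound}
\|\langle V,e\rangle\|_p\le C\beta L^\gamma|e|\qquad\text{for all }e\in\R^m
\end{equation}
and, for every smooth $\varphi$ with bounded derivatives,
\begin{equation}\label{eq:ibp}
\Big|\E\sum_{u,v}\omega(u,v)\,c(u,v)\,\nabla^3\varphi(Q)[D_uQ,D_uQ,D_vQ]-\E\langle V,\nabla\varphi(Q)\rangle\Big|
\le CL^{-A}\|\nabla^2\varphi\|_\infty .
\end{equation}
The constant $C$ depends only on $d,q,p,A,\gamma$.
\end{proposition}

\begin{proof}
Take $\alpha=\gamma/(2d)$ in the definition of $P$, and put $\beta_1=\eta^{-d}\beta$, so that $L^{-1}\le\beta_1\le L^2$. For $\omega(u,v)>0$, the vector $D_uP$ does not depend on the variables of the block of $u$, and $\|D_uP\|_2\le C\beta_1$ by \eqref{eq:hyper}. We abbreviate $\omega(u,v)$ and $c(u,v)$ to $\omega$ and $c$.

\textbf{Step 1.} We remove one derivative. By the chain rule, $\nabla^3\varphi(Q)[\cdot,\cdot,D_vQ]=D_v(\nabla^2\varphi(Q))$. Neither $c$ nor $D_uQ$ depends on $z_v$. Integrating by parts in $z_v$, the first expectation in \eqref{eq:ibp} equals
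\begin{equation}\label{eq:R}
\E\big\langle R,\Lambda^\top\nabla^2\varphi(Q)\Lambda\big\rangle,\qquad
R=\sum_{u,v}\omega\,c\,\zeta_v\,D_uP\otimes D_uP .
\end{equation}
Here $R$ is a symmetric operator on $\cK$ and a polynomial of bounded degree. It is the divergence of $v\mapsto\nu(v)^{-1}\sum_u\omega\,c\,D_uP\otimes D_uP$. By Jensen's inequality, the conditions on the marginals and \eqref{eq:hyper},
\[
\|R\|_2^2\le C\sum_{u,v}\omega\,\E\big[c^2|D_uP|^4\big]\le C\beta_1^2\|B\|_2^2\le CL^{2d+10}.
\]

\textbf{Step 2.} We estimate the action of $R$ on a $\cK$-valued polynomial $y$ of bounded degree. Define
\[
T(v)=\frac1{\nu(v)}\sum_u\omega\,c\,\langle D_uP,y\rangle D_uP,\qquad
F(u)=\frac1{\nu(u)}\sum_v\omega\,c\,\langle D_uP,D_vy\rangle .
\]
In $D_vT(v)$ only the factor $y$ is differentiated. The definition of $\delta$ therefore gives
\begin{equation}\label{eq:Ry}
Ry=\delta(T)+BF .
\end{equation}
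Arguing as in Step 1,
\begin{align}
\|\delta(T)\|_2^2&\le C\sum_{u,v}\omega\,\E\big[c^2|D_uP|^2\langle D_uP,y\rangle^2\big]\le C\beta_1^2\|B^\top y\|_2^2,\label{eq:Tbound}\\
\|F\|_2^2&\le\sum_{u,v}\omega\,\E\big[c^2|D_uP|^2|D_vy|^2\big]\le C\beta_1^2\|Dy\|_2^2\le C\beta_1^2\|y\|_2^2.\label{eq:Fbound}
\end{align}

\textbf{Step 3.} We apply this to the resolvent. Let $\Gamma=BB^\top$ be the Malliavin matrix of $P$, and let
\[
G_s=s(\Gamma+s)^{-1}=I-B(K+s)^{-1}B^\top .
\]
The singular value decomposition of $B$ gives the pointwise bounds
\begin{equation}\label{eq:svd}
|G_s|_\op\le1,\quad |G_sB|_\op\le\sqrt s,\quad
|B^\top(\Gamma+s)^{-2}|_\op\le s^{-3/2},\quad |B^\top(\Gamma+s)^{-2}B|_\op\le s^{-1}.
\end{equation}
Put $A_1=2A+2d+10+2(d+3)$, $s_0=L^{-A_1}$ and $s_1=L^{A_1}$. Let $s\in[s_0,s_1]$ and let $e\in\cK$ be a deterministic unit vector.

By Lemma \ref{lem:resolvent}, for any prescribed $A_2$ there is a polynomial $y$ of bounded degree with $\|G_se-y\|_4\le CL^{-A_2}$. If $A_2$ is large enough in terms of $A_1$ and $d$, then \eqref{eq:svd} yields
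\[
\|y\|_2\le C,\qquad\|B^\top y\|_2\le C\sqrt s,\qquad\|R(G_se-y)\|_2\le C\beta_1\sqrt s .
\]
Together with \eqref{eq:Ry}--\eqref{eq:Fbound}, this shows that
\[
RG_se=F_1+BF_2,\qquad\|F_1\|_2\le C\beta_1\sqrt s,\qquad\|F_2\|_2\le C\beta_1 .
\]
Define the $H$-valued random vector
\[
Y_s(e)=B^\top(\Gamma+s)^{-2}RG_se=(K+s)^{-2}B^\top RG_se .
\]
Using \eqref{eq:svd} again, we obtain
\begin{equation}\label{eq:key}
\|G_sRG_se\|_2\le C\beta_1\sqrt s,\qquad\|Y_s(e)\|_2\le C\beta_1/s .
\end{equation}

The vector $Y_s(e)$ arises from $e$ by multiplications with the polynomials $B$, $B^\top$ and $R$, and by three applications of $(K+s)^{-1}$. Each of these operations has norm at most a fixed power of $L$. Hence three applications of Lemma \ref{lem:resolvent}, with sufficiently large exponents, give a bounded $q'$ such that
\begin{equation}\label{eq:tail}
\|Y_s(e)-\pi Y_s(e)\|_2\le CL^{-A-A_1-4}\qquad(s_0\le s\le s_1).
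\end{equation}
Here $\pi$ is the orthogonal projection onto the polynomials of degree at most $q'$.

\textbf{Step 4.} We remove the second derivative. Since $R$ is symmetric and $\partial_sG_s=\Gamma(\Gamma+s)^{-2}$, for every symmetric operator $\Phi$ on $\cK$ we have
\[
\langle R,\Phi\rangle=\langle R-G_{s_1}RG_{s_1},\Phi\rangle+\langle G_{s_0}RG_{s_0},\Phi\rangle
+2\int_{s_0}^{s_1}\big\langle\Gamma(\Gamma+s)^{-2}RG_s,\Phi\big\rangle\,ds .
\]
Take $\Phi=\Lambda^\top\nabla^2\varphi(Q)\Lambda$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$.

We have $|R-G_{s_1}RG_{s_1}|\le2|R||B|^2/s_1$, and $|\Phi|\le dL\|\nabla^2\varphi\|_\infty$. For the second term we apply \eqref{eq:key} to the $m$ vectors $\Lambda^\top e_b$. By the choice of $A_1$, the expectations of the first two terms are at most $CL^{-A}\|\nabla^2\varphi\|_\infty$ in absolute value.

Since $\Lambda B=DQ$, the integrand in the third term equals
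\[
\sum_{b=1}^m\big\langle\Lambda BY_s(\Lambda^\top e_b),\nabla^2\varphi(Q)e_b\big\rangle
=\sum_{b=1}^m\big\langle Y_s(\Lambda^\top e_b),D(\partial_b\varphi(Q))\big\rangle_H .
\]
By \eqref{eq:tail}, replacing $Y_s$ by $\pi Y_s$ changes the expectation of the third term by at most $CL^{-A}\|\nabla^2\varphi\|_\infty$. A final integration by parts now gives \eqref{eq:ibp}, with $V$ defined by
\[
\langle V,e\rangle=2\,\delta\Big(\pi\int_{s_0}^{s_1}Y_s(\Lambda^\top e)\,ds\Big),\qquad e\in\R^m .
\]
This is a polynomial of bounded degree. By \eqref{eq:hyper} and \eqref{eq:key},
\[
\|\langle V,e\rangle\|_p\le C\beta_1|e|\log(s_1/s_0)\le C\beta L^{\gamma/2}(\log L)|e|,
\]
which implies \eqref{eq:Vbound}.
\end{proof}

\section{An abstract approximation theorem}\label{sec:abstract}

We return to the setting of Section \ref{sec:target}.

\begin{theorem}\label{thm:abstract}
Let $p\ge1$ and $0<\varepsilon<1/2$. There is $\kappa_0=\kappa_0(p,\varepsilon)$ such that, for every $\kappa\ge\kappa_0$ and every set $\cD\subset\R^m$ of $N\ge1$ vectors of length at most one,
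\[
\cW_p^\cD(U,U^G)\le C\sqrt\tau\,\Big(\frac{N\sigma^2}{\tau}\Big)^{\varepsilon}.
\]
Here $\tau$ and $\sigma$ are given by \eqref{eq:tau}, and $C$ depends only on $d,p,\varepsilon,\kappa$.
\end{theorem}

\begin{remark}
For bounded kernels with $\tau\le1$, and with $N$ and $\sigma$ polynomial in $n$, the error is $O(n^\varepsilon)$ simultaneously in all directions of $\cD$. Up to this factor, it is the size of the effect of one observation. The difficulty lies in allowing $d\ge2$ and a large dimension at the same time.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
\textbf{Step 1.} We begin with some reductions. By scaling we may take $\tau=1$. Below we use $\tau$ and $\sigma$ only as upper bounds. Projecting the kernels onto the span of $\cD$, we may assume that $m\le N$ and that $|\cdot|_\cD$ is a norm.

We may also assume that $E$ is finite. Indeed, replace the kernels by their conditional expectations with respect to finer and finer finite partitions of $E$. This preserves degeneracy and does not increase \eqref{eq:tau}. For suitable partitions the resulting statistics converge in $L^\kappa$ to $U$ and $U^G$, by martingale convergence and Lemma \ref{lem:moments}.

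Fix the parameters
\[
L=2N\sigma^2,\quad\gamma=\varepsilon/4,\quad h=L^\gamma,\quad\theta_0=L^{-2},\quad A=4p,\quad M=\lceil(A+2)/\gamma\rceil,
\]
and let $\kappa_0=2M+2p$. Let $Z$ be an independent standard normal vector in $\R^m$, and put $Q^\theta=U_\theta+hZ$.

Let $\cU$ consist of the pairs $(i,x)$ with $\mu_i(x)>0$, with weights $\nu(i,x)=\mu_i(x)$, and of $m$ further points of weight one that carry the coordinates of $Z$. The pairs with the same $i$ form a block, and each further point is a block by itself. We realize $W_i(f)$ as $\sum_x\mu_i(x)f(x)\zeta_{(i,x)}$. Given $X$, the vector $Q^\theta$ is a polynomial of degree at most $d$ that is affine in each block, and
\[
D_{(i,x)}Q^\theta=\sqrt\theta\,g_i(x).
\]

\textbf{Step 2.} We claim that, for every $p'\ge1$ and $\theta\in(\theta_0,1)$, there is a random vector $V_\theta$ with
\begin{equation}\label{eq:velocity}
\|\langle V_\theta,e\rangle\|_{p'}\le CL^{2\gamma}/\theta\quad(|e|\le1),\qquad
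\Big|\frac d{d\theta}\E\varphi(Q^\theta)-\E\langle V_\theta,\nabla\varphi(Q^\theta)\rangle\Big|\le CL^{-A}.
\end{equation}
Here $\varphi$ is any smooth function with bounded derivatives such that $\|\nabla^k\varphi\|_\infty\le1$ for $1\le k\le M$.

Apply Lemma \ref{lem:cumulant} to $\E\varphi(\cdot+hZ)$, whose derivative of order $M+1$ has operator norm at most $Ch^{-M}$. By Lemma \ref{lem:moments} and $\tau_i\le1$,
\begin{equation}\label{eq:gmom}
\int\E|g_i|^k\,d\mu_i\le C\tau_i^{k/2}\le C\tau_i\qquad(2\le k\le\kappa).
\end{equation}
So the remainder is at most $Ch^{-M}\sigma^2\le CL^{-A}$.

By the formula for cumulants in terms of moments, the main part is a linear combination, with bounded coefficients, of boundedly many terms
\begin{equation}\label{eq:term}
\sum_i\E\int\nabla^k\varphi(Q^\theta)\big[g_i(x_{j_1}),\dots,g_i(x_{j_k})\big]\,\mu_i(dx_1)\cdots\mu_i(dx_r).
\end{equation}
Here $3\le k\le M$ and, since $g_i$ is centred, each of $1,\dots,r$ occurs at least twice among $j_1,\dots,j_k$. By the symmetry of $\nabla^k\varphi$, we may assume that $j_1=j_2=1$.

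We first truncate. Let $b_i(x)=\E[|g_i(x)|^2\mid X]^{1/2}$, and let $\Omega$ be the event that $\E[|U_\theta|^2\mid X]\le L^4$. Lemma \ref{lem:moments} gives $\PP(\Omega^c)\le CL^{-\kappa}$. Call $(i,x)$ \emph{good} if $\Omega$ holds and $b_i(x)\le h$. By \eqref{eq:hyper} and \eqref{eq:gmom}, the part of \eqref{eq:term} in which some $(i,x_j)$ is not good is at most
\[
C\sum_i\int\E\big[b_i^k\big(1_{\{b_i>h\}}+1_{\Omega^c}\big)\big]d\mu_i
\le C\sigma^2\big(h^{k-\kappa}+L^{-\kappa/2}\big)\le CL^{-A}.
\]

In the remaining part we integrate by parts $k-3$ times in $Z$. This replaces the integrand by
\[
c_i(x_1,\dots,x_r)\,\nabla^3\varphi(Q^\theta)\big[g_i(x_1),g_i(x_1),g_i(x_{j_3})\big].
\]
The coefficient $c_i$ is the product of $h^{-(k-3)}$, of the indicator that all the points are good, and of the Wick product in $Z$ of $\langle Z,g_i(x_{j_l})\rangle$, $4\le l\le k$. Given $X$, it is a polynomial of bounded degree that does not involve block $i$, and its $L^2$ norm is at most $C$.

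Now fix a value of $X$ in $\Omega$; there are finitely many. Let $\omega$ be the sum over $i$ of the laws of the pair $(u,v)=((i,x_1),(i,x_{j_3}))$, restricted to good $u$. Both marginals of $\omega$ are at most $\nu$. Let $c(u,v)$ be the average of $c_i$ over the remaining points.

The good part of \eqref{eq:term} is then $\theta^{-3/2}$ times the expression in \eqref{eq:ibp}. After dividing $c$ by a constant, Proposition \ref{prop:ibp} applies with $\beta=\sqrt\theta\,h$, because $\|Q^\theta\|_2\le L^2+h\sqrt m\le L^3$ given $X$. We use it with $A+3$ in place of $A$, to absorb $\theta^{-3/2}\le L^3$. The resulting velocity is of size $C\theta^{-3/2}\beta L^\gamma=CL^{2\gamma}/\theta$ in each direction. Off $\Omega$ we take it to be zero. Summing over the terms proves \eqref{eq:velocity}.

\textbf{Step 3.} We construct the coupling. Let $\mathsf F\subset\R^m$ be closed and nonempty, and let $\operatorname{dist}$ refer to the norm $|\cdot|_\cD$. Put
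\[
f(y)=\E\operatorname{dist}(y+Z,\mathsf F),\qquad \ell=\E|Z|_\cD\le C\sqrt{\log L}.
\]
The function $f$ is $1$-Lipschitz for $|\cdot|_\cD$ and differs from $\operatorname{dist}(\cdot,\mathsf F)$ by at most $\ell$. Since $|\cdot|_\cD\le|\cdot|$, we also have $\|\nabla^kf\|_\infty\le C_k$ for every $k\ge1$.

Let $\chi$ be a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
\[
\varphi_\theta(y)=\chi\big(f(y)-\ell-L^{3\gamma}\log(\theta/\theta_0)\big).
\]
We have $\partial_\theta\varphi_\theta=|\chi'|L^{3\gamma}/\theta$ and $|\langle V_\theta,\nabla\varphi_\theta\rangle|\le|\chi'|\,|V_\theta|_\cD$. By \eqref{eq:velocity},
\[
\frac d{d\theta}\E\varphi_\theta(Q^\theta)\ge-C\,\E\big(|V_\theta|_\cD-L^{3\gamma}/\theta\big)_+-CL^{-A}.
\]
The expectation on the right is at most $CN\theta^{-1}L^{3\gamma-\gamma p'}$, which is at most $CL^{-A}$ if $p'$ is large. Integrating from $\theta_0$ to $1$ gives
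\[
\PP(Q^{\theta_0}\in\mathsf F)\le\PP\big(\operatorname{dist}(Q^1,\mathsf F)\le\varrho\big)+CL^{-A},\qquad
\varrho=2\ell+1+2L^{3\gamma}\log L\le CL^\varepsilon .
\]
This holds for all closed $\mathsf F$. Strassen's theorem \cite[Theorem 11.6.2]{Dudley} therefore provides a coupling with $\PP(|Q^{\theta_0}-Q^1|_\cD>\varrho)\le CL^{-A}$.

Since $\|Q^\theta\|_{2p}\le CL^2$ and $A=4p$, the Cauchy--Schwarz inequality gives $\cW_p^\cD(Q^{\theta_0},Q^1)\le CL^\varepsilon$. Finally, by Lemma \ref{lem:moments},
\[
\cW_p^\cD(U,Q^{\theta_0})+\cW_p^\cD(Q^1,U^G)\le C\sqrt{\theta_0}\,\sigma+Ch\sqrt{\log L}\le CL^\varepsilon .
\]
The triangle inequality completes the proof.
\end{proof}

\section{Weighted, degenerate $U$-processes}\label{sec:weighted}

\subsection{Distance from the pre-limiting process}

For kernels as in Section \ref{sec:target} and $t\in[0,1]$, let
\[
\bY(t)=\sum_{J\subset[\lfloor nt\rfloor]}\psi_J(X_J),\qquad
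\bY^G(t)=\sum_{J\subset[\lfloor nt\rfloor]}\psi_J(W_J).
\]
Weights are absorbed in the kernels, and different coordinates may have different orders. This covers the vectors of $U$-processes considered in \cite{DK}.

\begin{theorem}\label{thm:process}
For all $d\ge1$, $p\ge1$ and $0<\varepsilon<1/2$, there are $\kappa=\kappa(p,\varepsilon)$ and $C=C(d,p,\varepsilon)$ such that
\[
\cW_p^\infty(\bY,\bY^G)\le C\sqrt\tau\,\Big(\frac{m\sigma^2}{\tau}\Big)^\varepsilon ,
\]
where $\tau$ and $\sigma$ are given by \eqref{eq:tau}.
\end{theorem}

\begin{proof}
Take $\kappa\ge\max(\kappa_0(p,\varepsilon/3),p,1/\varepsilon)$.

\textbf{Step 1.} We discretize time. The numbers $v_k=\sum_{\max J=k}\|\psi_J(X_J)\|_\kappa^2$ are at most $\tau$ and add up to $\sigma^2$. Split $[n]$ into consecutive intervals $I_1,\dots,I_q$, closing an interval as soon as its total mass $\sum v_k$ reaches $\tau$. Each interval has mass at most $2\tau$, and $q\le2\sigma^2/\tau$.

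The sequences $\bY(k/n)$ and $\bY^G(k/n)$ are martingales. By Doob's inequality and Lemma \ref{lem:moments}, the oscillation of either of them over one interval has $L^\kappa$ norm at most $C\sqrt\tau$. The largest of these oscillations thus has $L^p$ norm at most $Cq^{1/\kappa}\sqrt\tau$, which is within the asserted bound.

\textbf{Step 2.} We use the dyadic decomposition from the Rademacher--Menshov inequality. Let $l=\lceil\log_2q\rceil$, and put $I_j=\emptyset$ for $j>q$. For a dyadic subinterval $\Delta$ of $[2^l]$, let $I_\Delta=\bigcup_{j\in\Delta}I_j$. Define new kernels
\[
\Psi_J=\big(\psi_J\,1_{\{\max J\in I_\Delta\}}\big)_\Delta .
\]
Then $|\Psi_J|^2=(l+1)|\psi_J|^2$, so the quantities \eqref{eq:tau} become $(l+1)\tau$ and $(l+1)\sigma^2$.

Each initial segment $[j]$ is a disjoint union of at most $l+1$ dyadic intervals. Hence each coordinate of $\bY$, evaluated at the end of $I_j$, equals $\sqrt{l+1}\,\langle e,\sum_J\Psi_J(X_J)\rangle$ for a deterministic vector $e$ with $|e|\le1$. The same vector $e$ represents the corresponding value of $\bY^G$.

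Apply Theorem \ref{thm:abstract} with $\varepsilon/3$ to these $mq$ vectors. It couples the two processes at the ends of the intervals with maximal error
\[
C(l+1)\sqrt\tau\,(mq\sigma^2/\tau)^{\varepsilon/3}\le C\sqrt\tau\,(m\sigma^2/\tau)^\varepsilon
\]
in $L^p$. Extend this coupling to the whole paths by means of conditional distributions, and use Step 1.
\end{proof}

\begin{remark}\label{rem:orders}
Each coordinate of $\bY$ may reveal the observations in its own order. One then uses a separate partition for each coordinate, and $q^{1/\kappa}$ becomes $(mq)^{1/\kappa}$. This covers the degenerate change-point process $\sum_{i\le nt<j}\psi(X_i,X_j)$, which is the complete sum minus a forward and a backward $U$-process.
\end{remark}

\subsection{Weighted $U$-processes and homogeneous sums}

For the process \eqref{eq:intro} we have $\sigma=\|\psi\|_{L^\kappa}$ and $\sqrt\tau=\rho\|\psi\|_{L^\kappa}$. This gives the following.

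\begin{corollary}\label{cor:weighted}
Let $\bY$ be as in \eqref{eq:intro}. For all $p\ge1$ and $\varepsilon>0$, there are $\kappa$ and $C=C(d,p,\varepsilon)$ such that
\[
\cW_p^\infty(\bY,\bY^G)\le C\|\psi\|_{L^\kappa}\,\rho^{1-\varepsilon}.
\]
In particular, for every functional $g$ that is $1$-Lipschitz in the uniform norm, the same bound holds for $|\E g(\bY)-\E g(\bY^G)|$.
\end{corollary}

The L\'evy--Prokhorov distance, for the uniform or the Skorokhod metric, is at most $(\cW_p^\infty)^{p/(p+1)}$. It is therefore also $O(\rho^{1-\varepsilon})$ when $\psi$ has enough moments. Homogeneous sum processes correspond to $\psi(x)=x_1\cdots x_d$, and they already show that the exponent is sharp.

\begin{proposition}\label{prop:lower}
For every $d\ge1$ and $q\ge1$, there is a homogeneous sum process of order $d$ in Rademacher variables with $\rho=q^{-1/2}$ and $\cW_1^\infty(\bY,\bY^G)\ge c_d\,\rho$, where $c_d>0$.
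\end{proposition}

\begin{proof}
Give weight $q^{-1/2}$ to each of $q$ disjoint sets of size $d$. Then $\sqrt q\,\bY(1)$ is an integer with the parity of $q$, so $|\E\cos(\pi\sqrt q\,\bY(1))|=1$. On the other hand, $\E\cos(\pi\sqrt q\,\bY^G(1))=\lambda^q$. Here $\lambda=\E\cos(\pi G_1\cdots G_d)$ for independent standard normal $G_j$, and $|\lambda|<1$. The function $y\mapsto\cos(\pi\sqrt q\,y)/(\pi\sqrt q)$ is $1$-Lipschitz, so we may take $c_d=(1-|\lambda|)/\pi$.
\end{proof}

\subsection{Distance from a continuous process}

Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and let $\psi:E^d\to\R$ be degenerate. Let $a:[0,1]^d\to\R$ be H\"older continuous with exponent $1/2$. Let $W$ be Gaussian white noise on $[0,1]\times E$ with intensity $ds\otimes\mu$. Define
\begin{align*}
\bY_n(t)&=n^{-d/2}\sum_{j_1<\dots<j_d\le nt}a\Big(\frac{j_1}n,\dots,\frac{j_d}n\Big)\,\psi(X_{j_1},\dots,X_{j_d}),\\
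\bZ(t)&=\int_{s_1<\dots<s_d\le t}a(s)\,\psi(x)\,W(ds_1,dx_1)\cdots W(ds_d,dx_d).
\end{align*}
For $a\equiv1$, the continuous martingale $\bZ$ is the classical limit of a degenerate $U$-process \cite{DDP,MT}.

\begin{theorem}\label{thm:cont}
For all $p\ge1$ and $\varepsilon>0$, there is $\kappa$ such that, if $\psi\in L^\kappa(\mu^{\otimes d})$, then
\[
\cW_p^\infty(\bY_n,\bZ)\le Cn^{-1/2+\varepsilon},
\]
with $C$ independent of $n$.
\end{theorem}

\begin{proof}
Here $\tau=O(1/n)$ and $\sigma=O(1)$. By Theorem \ref{thm:process}, it suffices to compare $\bY_n^G$ with $\bZ$. We take $W_i(f)=\sqrt n\,W(1_{((i-1)/n,\,i/n]}\otimes f)$.

Then $\bY_n^G(k/n)$ is given by the same integral as $\bZ(k/n)$, with $a$ replaced by a step function $a_n$. This function vanishes where two time coordinates lie in the same cell, which is a set of volume $O(1/n)$. Elsewhere $|a_n-a|=O(n^{-1/2})$. Thus $(\bY_n^G-\bZ)(k/n)$ is a martingale in the $d$th chaos whose terminal value has $L^2$ norm $O(n^{-1/2})$. By hypercontractivity and Doob's inequality, its maximum is $O(n^{-1/2})$ in $L^p$.

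For the same reasons, the oscillation of $\bZ$ over a single cell is $O(n^{-1/2})$ in every $L^r$. The largest oscillation over the $n$ cells is therefore $O(n^{-1/2+1/r})$ in $L^r$. Take $r\ge\max(p,2,1/\varepsilon)$.
\end{proof}

The proof applies without change to finitely many such processes jointly, with different orders, kernels and weights.

\section{Subgraph statistics in Erd\H{o}s--R\'enyi random graphs}\label{sec:graphs}

Consider the random graph on $[n]$ with a fixed edge probability in $(0,1)$, and let $\xi_e$ be the standardized indicator of the edge $e$. For a graph $F$ with $v(F)$ vertices, none of them isolated, let
\[
\mathbf S_F(t)=n^{-v(F)/2}\sum_{F'}\ \prod_{e\in F'}\xi_e ,
\]
where $F'$ runs over the copies of $F$ in the complete graph on $[\lfloor nt\rfloor]$.

Every centred subgraph count is a linear combination of such statistics, with deterministic, time-dependent coefficients. Their limits are in general not Gaussian when $F$ is disconnected \cite{Janson}. The edge and two-star counts of \cite[Section 6]{DK} involve the single edge and the path with two edges. Let $\mathbf S_F^G$ be defined in the same way from independent standard normal edge weights.

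\begin{corollary}\label{cor:graph}
For every finite family $\mathcal F$ of such graphs, and all $p\ge1$ and $\varepsilon>0$,
\[
\cW_p^\infty\big((\mathbf S_F)_{F\in\mathcal F},(\mathbf S_F^G)_{F\in\mathcal F}\big)\le Cn^{-1+\varepsilon},
\]
with $C$ independent of $n$.
\end{corollary}

\begin{proof}
List the edges in increasing order of their larger endpoint. The edges within $[k]$ then form an initial segment, so our process is a deterministic time change of a process as in Theorem \ref{thm:process}. There are $O(n^{v(F)})$ copies of $F$, and $O(n^{v(F)-2})$ of them contain a given edge. Hence $\sigma=O(1)$ and $\tau=O(n^{-2})$ for every $\kappa$.
\end{proof}

\section{Appendix: proofs of Lemmas \ref{lem:moments} and \ref{lem:cumulant}}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:moments}}

Let $\xi_1,\dots,\xi_n$ be independent. For $|J|\le d$, let $F_J$ be a Hilbert-valued function of $\xi_J$ with mean zero in each of its variables; $F_\emptyset$ is a constant. We show by induction on $d$ that
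\begin{equation}\label{eq:burk}
\Big\|\sum_JF_J\Big\|_\kappa^2\le C\sum_J\|F_J\|_\kappa^2 .
\end{equation}
The sums $M_k=\sum_{\max J=k}F_J$ are martingale differences. The inequalities of Burkholder and Minkowski bound the left-hand side by $C(|F_\emptyset|^2+\sum_k\|M_k\|_\kappa^2)$. Given $\xi_k$, the sum $M_k$ has the same form with $d-1$ in place of $d$. Hence
\[
\E[|M_k|^\kappa\mid\xi_k]^{2/\kappa}\le C\sum_{\max J=k}\E[|F_J|^\kappa\mid\xi_k]^{2/\kappa}.
\]
Taking $L^{\kappa/2}$ norms proves \eqref{eq:burk}.

Now let $\xi_i=(X_i,W_i)$. Gaussian hypercontractivity given $X$, followed by Jensen's inequality, gives
\[
\|\psi_J(X_{J\setminus S},W_S)\|_\kappa\le C\|\psi_J(X_J)\|_\kappa .
\]
The three bounds follow by applying \eqref{eq:burk} to $U_\theta$, to $U_\theta-U$ and to $g_i(X_i)$. For the second one, note that all the coefficients in $U_\theta-U$ are $O(\sqrt\theta)$. \qed

\subsection{Proof of Lemma \ref{lem:cumulant}}

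Put $\lambda=\sqrt{1-\theta}$. By multilinearity,
\begin{equation}\label{eq:derivative}
\frac d{d\theta}\E\varphi(U_\theta)=\sum_i\E\Big\langle\nabla\varphi(U_\theta),\frac{W_i(g_i)}{2\sqrt\theta}-\frac{g_i(X_i)}{2\lambda}\Big\rangle .
\end{equation}
Gaussian integration by parts turns the term containing $W_i(g_i)$ into $\frac12\E\langle\cum_2(g_i),\nabla^2\varphi(U_\theta)\rangle$.

For the other term, condition on everything except $X_i$. Then $\xi=g_i(X_i)$ is bounded and centred, and $\nabla\varphi(U_\theta)=F(\lambda\xi)$ for a deterministic smooth map $F$. If $F$ is a polynomial of degree less than $M$, then
\begin{equation}\label{eq:expansion}
\E\langle\xi,F(\lambda\xi)\rangle=\sum_{l=1}^{M-1}\frac{\lambda^l}{l!}\big\langle\cum_{l+1}(\xi),\E\nabla^lF(\lambda\xi)\big\rangle .
\end{equation}
This follows by comparing Taylor coefficients in the identity
\[
\E[\xi e^{\langle y,\xi\rangle}]=\E[e^{\langle y,\xi\rangle}]\,\nabla_y\log\E e^{\langle y,\xi\rangle}.
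\]

For general $F$, subtract its Taylor polynomial of degree $M-1$ at the origin. The $l$th derivative of the difference at $\lambda\xi$ has operator norm at most $C|\lambda\xi|^{M-l}\|\nabla^{M+1}\varphi\|_\infty$. The formula for cumulants in terms of moments gives $|\langle\cum_k(\xi),T\rangle|\le C|T|_\op\E|\xi|^k$ for every $k$-tensor $T$. So \eqref{eq:expansion} holds up to an error of at most $C\lambda^M\|\nabla^{M+1}\varphi\|_\infty\E|\xi|^{M+1}$.

Insert this in \eqref{eq:derivative}. The term $l=1$ cancels the Gaussian term, and the other terms give the stated formula. \qed

\end{document}
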